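\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\T}{\mathbb{S}^1}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hp}{\mathrm{Homeo}^+(\mathbb{S}^1)}
\DeclareMathOperator{\rot}{rot}

\begin{document}

\title{Classification of random circle homeomorphisms\\ with arbitrary i.i.d.\ noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine exactly when the i.i.d.\ iterates of two random orientation-preserving homeomorphisms of $\T$ generate topologically conjugate random dynamical systems. No connectedness, continuity, non-degeneracy or moment condition is imposed. This removes all the standing assumptions from the classification of Doan, Lamb, Newman and Rasmussen, and extends it to iterated function systems and to random homeomorphisms of the interval and the line.
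\end{abstract}

\section{Introduction}

Two random maps driven by the same noise have topologically conjugate dynamics if a change of coordinates, depending measurably on the whole past and future of the noise, carries the iterates of one to the iterates of the other. We study this relation for i.i.d.\ orientation-preserving homeomorphisms of the circle.

The closest earlier work is that of Doan, Lamb, Newman and Rasmussen \cite{DLNR}. They solve the problem when the noise space is a connected Polish space, the maps depend continuously on the noise, and every deterministic two-sided orbit is dense. These assumptions exclude a random choice among finitely many maps, and they exclude every system with a finite orbit. The dynamics of a single system without an invariant probability measure, or without a finite orbit, is described in \cite{Ant,Mal,KKO,MS}. Systems with a common fixed point are systems on the line; these are studied under additional hypotheses in \cite{DKNP,Gor}, though not up to random conjugacy. Deterministic (semi)conjugacy is related to the bounded Euler class in \cite{Ghy} and, for minimal semigroup actions, to translation numbers in \cite{GGKV}. For semiconjugacy of measurable cocycles, see \cite{Sav}.

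Here we classify all i.i.d.\ random orientation-preserving circle homeomorphisms. Each has an attracting set determined by the past and a repelling set determined by the future. Their intersection, which we call the \emph{core}, turns out to be deterministic, and so does the restriction to it of any conjugacy. If the core is empty, as it is whenever there is no invariant probability measure, then the system is classified by the number of attracting points and the rotation numbers of the iterates. Otherwise it is classified by the action on the core together with invariants of the complementary arcs. One of these invariants is probabilistic, and we show by example that no classification by countable structures is possible.

Section~2 defines the invariants, states the classification (Theorem~\ref{MAIN}) and gives examples. Section~3 establishes the structure of the attracting and repelling sets, and reduces conjugacy to a problem on these sets. Section~4 solves that problem. The proof of Theorem~\ref{MAIN} uses only standard probability and ergodic theory.

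\section{Results and examples}

\subsection{Random circle homeomorphisms}

Let $(\Delta,\mathcal{B},\nu)$ be any probability space containing a set $\Delta_0$ with $0<\nu(\Delta_0)<1$. (Without such a set there is no noise, and the problem is the classical one.) Let $(\Omega,\F,\PP)$ be the completion of $(\Delta,\mathcal{B},\nu)^{\otimes\Z}$, with points $\omega=(\alpha_n)_{n\in\Z}$ and left shift $\theta$. Let $\F_-$ and $\F_+$ be the completed $\sigma$-algebras generated by $(\alpha_n)_{n<0}$ and $(\alpha_n)_{n\geq0}$. On $\T=\R/\Z$ we write $d$ for the usual metric, $|\cdot|$ for Lebesgue measure, and $\rot$ for the rotation number, with values in $\R/\Z$. Arcs are ordered anticlockwise, from ``left'' to ``right''. A \emph{rational arc} is an open arc with distinct rational endpoints.

\begin{defi}
A \emph{random circle homeomorphism} is a measurable family $\f=(f_\alpha)_{\alpha\in\Delta}$ in $\Hp$. Its iterates are $f^0_\omega=\mathrm{id}$ and, for $n\geq1$,
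\[ f^n_\omega=f_{\alpha_{n-1}}\circ\dots\circ f_{\alpha_0},\qquad f^{-n}_\omega=(f^n_{\theta^{-n}\omega})^{-1}. \]
We say that $\f$ and $\g$ have \emph{topologically conjugate dynamics} if there is a measurable family $(h_\omega)_{\omega\in\Omega}$ of homeomorphisms of $\T$ with $h_{\theta\omega}\circ f_{\alpha_0}=g_{\alpha_0}\circ h_\omega$ almost surely. If the $h_\omega$ can be taken in $\Hp$, the dynamics are \emph{orientationally conjugate}.
\end{defi}

A measurable conjugacy is equicontinuous only after a set of small probability has been discarded. We therefore use a notion of convergence that disregards the visits of the noise to such a set.

\begin{defi}
Random variables $X_n$, $n\geq1$, \emph{tend to $0$ essentially on $B\in\F$} if for every $\eps>0$ there is $E\in\F$ with $\PP(E)>1-\eps$ such that
\[ X_n(\omega)\,\mathbf{1}_E(\theta^n\omega)\to0\qquad\text{for almost all }\omega\in B. \]
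If $B$ is not mentioned, then $B=\Omega$.
\end{defi}

The sets $B$ with this property are closed under countable unions, so there is a largest one modulo null sets.

\begin{defi}
For each rational arc $I$, let $B_I$ be the largest set on which $|f^n_\omega I|\to0$ essentially. The \emph{repelling set} of $\f$ is
\[ R_\f(\omega)=\T\setminus\bigcup\{I:\omega\in B_I\}. \]
The \emph{attracting set} $A_\f(\omega)$ is defined in the same way, with $f^{-n}_\omega$ and $\theta^{-1}$ in place of $f^n_\omega$ and $\theta$. We put $N_\f=A_\f\cup R_\f$, and omit the subscript when no confusion can arise.
\end{defi}

\begin{prop}\label{structure}
Let $\f$ be a random circle homeomorphism.
\begin{enumerate}[(i)]
\item $A$ is $\F_-$-measurable and $R$ is $\F_+$-measurable. Almost surely both are non-empty, $f_{\alpha_0}A(\omega)=A(\theta\omega)$ and $f_{\alpha_0}R(\omega)=R(\theta\omega)$.
\item There is a closed set $D=D_\f\subset\T$, the \emph{core} of $\f$, such that almost surely $A(\omega)\cap R(\omega)=D$ and all accumulation points of $N(\omega)$ lie in $D$. In particular $f_\alpha D=D$ for almost all $\alpha$.
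\item If $D=\emptyset$, there is an integer $k_\f\geq1$ such that almost surely $A(\omega)$ and $R(\omega)$ have $k_\f$ points each, and these alternate round the circle.
\item Suppose $D\neq\emptyset$, and let $J$ be a \emph{gap}, that is, a component of $\T\setminus D$. Almost surely the points of $N(\omega)\cap J$ belong alternately to $A(\omega)$ and $R(\omega)$. The resulting word in the letters $A,R$, read from left to right, is almost surely constant.
\end{enumerate}
\end{prop}

We call the word in (iv) the \emph{pattern} of $J$. It may be empty, finite, infinite to one side, or bi-infinite. In the first and last cases the gap carries one more invariant.

\begin{defi}\label{gapinv}
Let $J$ be a gap, with midpoint $x_J$.
\begin{enumerate}[(i)]
\item Suppose the pattern is empty. The \emph{sign sequence} of $J$ is defined as follows. If $f^n_\omega J=J$, then $s^{\f,J}_n(\omega)$ is $1$, $0$ or $-1$ according as $f^n_\omega x_J$ is to the right of, equal to, or to the left of $x_J$. If $f^n_\omega J\neq J$, then $s^{\f,J}_n(\omega)=0$.
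\item Suppose the pattern is bi-infinite. For $x\in J$ let $\ell(x)=\mathbb{E}\,\#(A\cap(x_J,x])$ if $x\geq x_J$, and $\ell(x)=-\mathbb{E}\,\#(A\cap(x,x_J])$ if $x<x_J$. The \emph{translation number} of a homeomorphism $F$ preserving $J$ is
\[ \tau_{\f,J}(F)=\lim_{i\to\infty}\ell(F^ix_J)/i. \]
By Lemma~\ref{transl}, $\ell$ is finite, and almost surely the limit exists for every $F=f^n_\omega$, $n\geq1$, that preserves $J$.
\end{enumerate}
\end{defi}

\subsection{Main result}

\begin{thm}\label{MAIN}
Two random circle homeomorphisms $\f$ and $\g$ have orientationally conjugate dynamics precisely in the following cases.
\begin{enumerate}[(a)]
\item Both cores are empty and $k_\f=k_\g=1$.
\item Both cores are empty, $k_\f=k_\g=2$, and there is $\sigma\in\{1,-1\}$ such that
\begin{equation}\label{rot}
\rot(g^n_\omega)=\sigma\rot(f^n_\omega)\qquad\text{almost surely, for all }n\geq1.
\end{equation}
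\item Both cores are empty, $k_\f=k_\g\geq3$, and \eqref{rot} holds with $\sigma=1$.
\item Both cores are non-empty, and there is $H\in\Hp$ such that $HD_\f=D_\g$, such that $H\circ f_\alpha=g_\alpha\circ H$ on $D_\f$ for almost all $\alpha$, and such that for every gap $J$ of $D_\f$:
\begin{itemize}
\item[(d1)] $J$ and $HJ$ have the same pattern;
\item[(d2)] if the pattern is empty, then $s^{\f,J}_n-s^{\g,HJ}_n\to0$ essentially;
\item[(d3)] if the pattern is bi-infinite, then almost surely $\tau_{\f,J}(f^n_\omega)=\tau_{\g,HJ}(g^n_\omega)$ for all $n\geq1$ with $f^n_\omega J=J$.
\end{itemize}
\end{enumerate}
They have topologically conjugate dynamics precisely when one of (a)--(d) holds for $(\f,\g)$ or for $(\f,\bar\g)$, where $\bar g_\alpha(x)=-g_\alpha(-x)$.
\end{thm}

In the absence of invariant measures, the criterion involves no probability. Let $S_\f$ be the semigroup generated by the support of the law of $f_\alpha$, and $S_{\f,\g}$ the semigroup generated by the support of the law of $(f_\alpha,g_\alpha)$. Points $x,y$ are \emph{proximal} if $\inf_{F\in S_\f}d(Fx,Fy)=0$.

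\begin{cor}\label{nomeasure}
If no probability measure is preserved by almost every $f_\alpha$, then $D_\f=\emptyset$, and $k_\f$ is the largest number of pairwise non-proximal points. Two such systems $\f,\g$ have topologically conjugate dynamics if and only if either $k_\f=k_\g=1$, or $k_\f=k_\g\geq2$ and there is $\sigma\in\{1,-1\}$ with $\rot(G)=\sigma\rot(F)$ for all $(F,G)\in S_{\f,\g}$.
\end{cor}

\begin{rmk}
In \cite[Theorem~2.8]{DLNR}, a non-minimal system moves $k$ disjoint arcs cyclically by $l$ places, and is classified by $(k,l)$. For such a system $\rot(f^n_\omega)=nl/k$, so \eqref{rot} is a condition on $l$ alone. Minimal systems with a symmetry are classified there by deterministic conjugacy. The first two examples below show that these alternatives no longer suffice when the noise space is disconnected.
\end{rmk}

\subsection{Examples}

\begin{ex}
Fix $k\geq2$, let $l\colon\Delta\to\{0,\dots,k-1\}$ be measurable, and let
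\[ f_\alpha(x)=x+\tfrac{1}{2\pi k}\sin(2\pi kx)+\tfrac{l(\alpha)}{k}. \]
Then $R=\{i/k\}$ and $A=\{(2i+1)/2k\}$. Two such systems have orientationally conjugate dynamics if and only if their functions $l$ agree almost everywhere.
\end{ex}

\begin{ex}
Let $f_\alpha$ be uniformly distributed on a finite symmetric generating set of a group acting minimally with no invariant probability measure. Let $\g$ be obtained by a Denjoy blow-up of one orbit, with collapsing map $\pi$. Rotation numbers are unchanged. If $x,y$ are proximal for $\g$, then $\pi x,\pi y$ are proximal for $\f$. The converse holds too, since by minimality a proximal pair can be moved arbitrarily close to a point with only one $\pi$-preimage. Hence $k_\f=k_\g$, and the dynamics are orientationally conjugate. Every value of $k_\f$ occurs, by lifting a free lattice in $\mathrm{PSL}_2(\R)$ to finite covers of the circle. Under the assumptions of \cite{DLNR}, a minimal system can be conjugate to a non-minimal one only if it has a single attracting point.
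\end{ex}

\begin{ex}
If almost every $f_\alpha$ preserves an atomless probability measure $\mu$, then the iterates of an arc of positive measure have length bounded below, so $\operatorname{supp}\mu\subset D$. In particular every random rotation has $D=\T$. Whenever $D=\T$, case (d) says that conjugacy of the dynamics is equivalent to deterministic conjugacy.
\end{ex}

In the last two examples we identify $\T$ with $\R\cup\{\infty\}$, with $0$ opposite to $\infty$.

\begin{ex}
Let $f_\alpha(x)=x+s(\alpha)$ with $s$ integrable. If $\mathbb{E}s>0$, then $N=D=\{\infty\}$ and the sign sequence is eventually $1$. So the dynamics is conjugate to that of $x\mapsto x+1$. If $\mathbb{E}s=0$, Atkinson's theorem \cite{Atk} says that every set $E$ of positive measure contains points $\omega,\theta^n\omega$, $n\geq1$, with $|s(\alpha_0)+\dots+s(\alpha_{n-1})|<1$. Lemma~\ref{ess}(iii) then gives $D=\T$. So $\f$ is conjugate only to its deterministic conjugates.
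\end{ex}

\begin{ex}\label{summable}
Let $\Delta=\{1,2,\dots\}$ and $\nu(\{j\})=1/(j(j+1))$. For a sequence $z=(z_j)$ of signs, let $f^{(z)}_j(x)=x+z_j\,(j!)^3$. We show in Section~\ref{last} that
\[ \f^{(z)}\text{ and }\f^{(z')}\text{ have orientationally conjugate dynamics}\iff\sum_{j:\,z_j\neq z'_j}\frac1j<\infty. \]
The relation on the right is the summable equivalence relation $E_2$. By Hjorth's theory of turbulence \cite{Hjo}, it is not Borel reducible to isomorphism of countable structures. Thus the sign sequence in (d2) cannot be replaced, in a Borel way, by countably many numerical or combinatorial invariants.
\end{ex}

\section{Preparations for the proof of the main result}

\subsection{Preliminaries}

Write $\omega=(u,v)$, where $u=(\alpha_n)_{n<0}$ and $v=(\alpha_n)_{n\geq0}$, and correspondingly $\PP=\PP^-\otimes\PP^+$. Reversing the noise by $\alpha_n\mapsto\alpha_{-1-n}$ and inverting the maps interchanges $A$ with $R$ and $\F_-$ with $\F_+$. We call this \emph{time reversal}. Almost sure identities are understood to hold on a $\theta$-invariant set of full measure. A \emph{return} of $E\in\F$ is a pair $(\omega,n)$ with $n\geq1$ and $\omega,\theta^n\omega\in E$; the integer $n$ is its \emph{time}.

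\begin{lemma}\label{ess}
\begin{enumerate}[(i)]
\item $X_n\to0$ essentially on $B$ if and only if for each $\eps>0$ there is $E$ with $\PP(E)>1-\eps$ and $\sup\{|X_n(\omega)|:\omega\in B\cap E\cap\theta^{-n}E\}\to0$. In that case $X_n\mathbf{1}_B\to0$ in probability.
\item For each $n_0$, every set of positive measure has a subset of positive measure all of whose return times exceed $n_0$.
\item If $X_n\to0$ essentially on $B$, $\PP(B)>0$ and $\delta>0$, then there is $E\subset B$ of positive measure such that $|X_n(\omega)|<\delta$ for every return $(\omega,n)$ of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), necessity is Egorov's theorem. For sufficiency, take such sets $E_j$ for $\eps2^{-j}$, $j\geq1$. Almost every $\omega$ lies in one of them, so their intersection serves in the definition. Convergence in probability follows from $\PP(E\cap\theta^{-n}E)>1-2\eps$. For (ii), the events $\{\alpha_i\in\Delta_0,\ \alpha_{i+1},\dots,\alpha_{i+n_0}\notin\Delta_0\}$, $i\geq0$, cover almost all of $\Omega$, and none has a return time at most $n_0$. Part (iii) follows from (i) and (ii).
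\end{proof}

The next lemma is where the product structure of the noise enters.

\begin{lemma}\label{resample}
Let $Z$ be a measurable map from $\Omega$ to a bounded separable metric space $(M,\varrho)$. Then
\[ \eta_n(u,v):=\int\varrho\big(Z(\theta^n(u,v)),Z(\theta^n(u',v))\big)\,\PP^-(du')\ \to\ 0\quad\text{essentially}. \]
\end{lemma}

\begin{proof}
We have $\eta_n=\zeta_n\circ\theta^n$, where $\zeta_n(\omega)$ is the mean of $\varrho(Z(\omega),Z(\omega'))$ when $\omega'$ is obtained from $\omega$ by resampling the coordinates of index less than $-n$. For each $z\in M$,
\[ \zeta_n\leq\varrho(Z,z)+\mathbb{E}\big[\varrho(Z,z)\mid\alpha_i,\ i\geq-n\big], \]
and the right side tends almost surely to $2\varrho(Z,z)$ by martingale convergence. Letting $z$ run through a countable dense set shows that $\zeta_n\to0$ almost surely. By Egorov's theorem this convergence is uniform on sets $E$ of measure arbitrarily close to $1$.
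\end{proof}

\begin{lemma}\label{powers}
Let $W_1,W_2,\dots$ be i.i.d.\ elements of a Polish group, and suppose that almost surely all the products $W_j\cdots W_1$ lie in a set $\mathcal{C}$. Then $\overline{\mathcal{C}}$ contains the semigroup generated by the support of the law of $W_1$. In particular, it almost surely contains all positive powers of all these products.
\end{lemma}

\begin{proof}
If $w_1,\dots,w_j$ lie in the support, then each neighbourhood of $w_j\cdots w_1$ contains $W_j\cdots W_1$ with positive probability. Almost surely every $W_i$ lies in the support.
\end{proof}

\subsection{The attracting and repelling sets}

A random set $K(\omega)$ is \emph{contracted on $B$} if $|f^n_\omega K(\omega)|\to0$ essentially on $B$.

\begin{lemma}\label{basic}
\begin{enumerate}[(i)]
\item A random compact set that is disjoint from $R$ on $B$ is contracted on $B$. A random open arc that is contracted on $B$ is disjoint from $R$ almost everywhere on $B$.
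\item Proposition~\ref{structure}(i) holds.
\item A conjugacy $(h_\omega)$ from $\f$ to $\g$ almost surely maps $R_\f(\omega)$ onto $R_\g(\omega)$, and $A_\f(\omega)$ onto $A_\g(\omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By time reversal it suffices to treat $R$.

(i) For the first claim, split $B$ into countably many pieces, on each of which the compact set is covered by a fixed finite family of rational arcs $I$ with $\omega\in B_I$. For the second, a rational arc is contracted on the part of $B$ where it lies in the random arc.

(ii) The whole circle is not contracted on any set of positive measure, so $R\neq\emptyset$ by (i). A random arc $K$ is contracted on $B$ if and only if the random arc $\theta\omega\mapsto f_{\alpha_0}K(\omega)$ is contracted on $\theta B$. With (i), this gives invariance.

For measurability, fix $I$ and put $\pi(v)=\PP^-\{u':(u',v)\in B_I\}$. Given $\eps$, take $E$ as in the definition of essential convergence on $B_I$, and let $\eta_n$ be given by Lemma~\ref{resample} for $Z=\mathbf{1}_E$. The map $f^n_\omega$ depends only on $v$. So if $\theta^n\omega\in E$, then
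\[ \pi(v)\,|f^n_\omega I|\ \leq\ \int\mathbf{1}_{B_I}(u',v)\,\mathbf{1}_E(\theta^n(u',v))\,|f^n_{(u',v)}I|\,\PP^-(du')\ +\ \eta_n(\omega). \]
The integral tends to $0$ almost surely by dominated convergence, and $\eta_n\to0$ essentially. As $\eps$ is arbitrary, $I$ is contracted on $\{\pi>0\}$. This set contains $B_I$ modulo null sets, so by maximality $B_I=\{\pi>0\}\in\F_+$.

(iii) We have $g^n_\omega h_\omega I=h_{\theta^n\omega}f^n_\omega I$. By Egorov's theorem, $\sup\{|h_\omega K|:K\text{ an arc},\,|K|\leq t\}\to0$ as $t\to0$ uniformly on sets of measure close to $1$. So $h_\omega I$ is contracted by $\g$ wherever $I$ is contracted by $\f$. Now use (i), and then exchange $\f$ and $\g$.
\end{proof}

A random arc $V(\omega)$ is \emph{wandering on $E$} if $f^n_\omega V(\omega)\cap V(\theta^n\omega)=\emptyset$ for every return $(\omega,n)$ of $E$.

\begin{lemma}\label{wander}
If $V$ is wandering on $E$, then $\sum_{n\in\Z}|f^n_\omega V(\omega)|<\infty$ almost everywhere on $E$. In particular, the interior of $V$ is disjoint from $N$ almost everywhere on $E$.
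\end{lemma}

\begin{proof}
For each $\omega$, the arcs $f^n_{\theta^{-n}\omega}V(\theta^{-n}\omega)$ with $n\in\Z$ and $\theta^{-n}\omega\in E$ are pairwise disjoint. Integrating their total length gives $\sum_n\int_E|f^n_\omega V(\omega)|\,d\PP\leq1$. The last claim follows from Lemma~\ref{basic}(i) and its time reversal.
\end{proof}

The key geometric fact is proved by a mass transport argument.

\begin{lemma}\label{interlace}
Almost surely, no component of $\T\setminus R(\omega)$ contains two points of $A(\omega)$, and no component of $\T\setminus A(\omega)$ contains two points of $R(\omega)$.
\end{lemma}

\begin{proof}
By time reversal it suffices to prove the first claim. If it fails, there are rational arcs $U,V_1,V_2$, with $\overline{V_1}$ and $\overline{V_2}$ disjoint subsets of $U$, and a set $E\subset B_U$ of positive measure on which $A$ meets both $V_1$ and $V_2$. Let $\delta>0$ be smaller than the distances between $V_1$, $V_2$ and $\T\setminus U$. By Lemma~\ref{ess}(iii) we may assume that $|f^n_\omega U|<\delta$ for every return $(\omega,n)$ of $E$. For $\omega\in E$ let
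\[ t(\omega)=\inf\{n\geq1:\theta^n\omega\in E,\ f^n_\omega U\subset U\}. \]

Fix $i\in\{1,2\}$. For almost every $\omega\in E$ there is $n\geq1$ such that $\omega'=\theta^{-n}\omega$ lies in $E$ and $f^n_{\omega'}U$ meets $V_i$. Indeed, $V_i$ is wandering on the set of exceptions, which is therefore null by Lemma~\ref{wander}. Take the least such $n=n_i(\omega)$. By the choice of $\delta$ we have $f^n_{\omega'}U\subset U$, so $t:=t(\omega')\leq n$. If $t<n$, then $f^{n-t}_{\theta^t\omega'}U$ contains $f^n_{\omega'}U$ and so meets $V_i$, contrary to the minimality of $n$. Hence $t(\theta^{-n_i}\omega)=n_i$.

An arc shorter than $\delta$ cannot meet both $V_1$ and $V_2$, so $n_1\neq n_2$. Thus almost every point of $E$ lies in at least two of the sets $\theta^n\{\omega\in E:t(\omega)=n\}$. The sum of their measures is at most $\PP(E)$. This gives $2\PP(E)\leq\PP(E)$, a contradiction.
\end{proof}

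\subsection{Proof of Proposition~\ref{structure}}\label{structproof}

Part (i) is in Lemma~\ref{basic}. For (ii), define $D=\{x:\PP(x\in A\cap R)=1\}$. This set is closed. Considering a countable dense subset of it shows that $D\subset A\cap R$ almost surely.

By Lemma~\ref{interlace}, $A(\omega)$ and $R(\omega)$ have the same accumulation points. The closed set of these points is measurable with respect to both of the independent $\sigma$-algebras $\F_-$ and $\F_+$. So it is almost surely constant, and therefore contained in $D$.

Suppose that $A\cap R\neq D$ with positive probability. Points of $N\setminus D$ are isolated in $N$. So there is a rational arc $I$, disjoint from $D$, such that with positive probability $A\cap I$ and $R\cap I$ are the same singleton. Independent random points that coincide with positive probability have a common atom. Hence for some $x\in I$ the event
\[ E=\{A\cap I=R\cap I=\{x\}\} \]
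has positive measure. Let $E_0$ consist of those $\omega\in E$ for which no return $(\omega,n)$ of $E$ has $f^n_\omega x=x$. The components of $\T\setminus N(\omega)$ immediately to the left and to the right of $x$ are each wandering on $E_0$. By Lemma~\ref{wander}, a neighbourhood of $x$ is then contracted on $E_0$. Since $x\in R$ there, $E_0$ is null. Iterating, we find that almost everywhere on $E$ we have $f^n_\omega x=x$ for infinitely many $n\geq1$.

Put $p(y)=\PP(y\in R)$. By (i) and martingale convergence,
\[ p(f^n_\omega x)=\PP(x\in R\mid\alpha_0,\dots,\alpha_{n-1})\to\mathbf{1}_{\{x\in R\}}\quad\text{almost surely}. \]
Evaluating this on $E$ gives $p(x)=1$. By time reversal also $\PP(x\in A)=1$. So $x\in D$, a contradiction. This proves (ii).

If $D=\emptyset$, then $A$ and $R$ are finite and disjoint. They alternate by Lemma~\ref{interlace}, and their cardinality is constant by ergodicity. This proves (iii).

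The alternation in (iv) follows in the same way. To see that the word is constant, note that $(f^n_\omega J)_{n\geq0}$ is a Markov chain on the countable set of gaps. Suppose first that $J$ is a transient state. The events $\{f^n_\omega J\neq J\text{ for all }n>n_0\}$ exhaust almost all of $\Omega$. By Lemma~\ref{ess}(ii), every set of positive measure therefore has a subset of positive measure on which $J$ is wandering. So the word is almost surely empty.

Now suppose that $J$ is recurrent, with successive return times $t_1(\omega)<t_2(\omega)<\dots$, and put
\[ \theta_J\omega=\theta^{t_1(\omega)}\omega. \]
This map is injective and is piecewise a power of $\theta$, so it is an invertible measure-preserving map modulo null sets. It shifts the two-sided sequence of blocks into which the visits to $J$ cut the noise. These blocks determine $\omega$, and they are i.i.d.\ by the strong Markov property and stationarity. Hence $\theta_J$ is ergodic. The word takes countably many values and is $\theta_J$-invariant, so it is almost surely constant. \qed

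\subsection{Rigidity on the attracting and repelling sets}

The following lemma is a version of Hopf's argument.

\begin{lemma}\label{hopf}
Let $(h_\omega)$ be a conjugacy from $\f$ to $\g$. If $r$ is an $\F_+$-measurable random point of $R_\f$, then $h_\omega(r(\omega))$ is $\F_+$-measurable. The same holds with $\F_-$ and $A_\f$. Consequently $h_\omega|_{D_\f}$ is almost surely constant.
\end{lemma}

\begin{proof}
For $\omega=(u,v)$ and $\omega'=(u',v)$, put $\kappa=h_{\omega'}^{-1}h_\omega$. Since $\omega$ and $\omega'$ have the same future,
\[ \kappa_n:=h_{\theta^n\omega'}^{-1}h_{\theta^n\omega}=f^n_\omega\,\kappa\,(f^n_\omega)^{-1}\qquad(n\geq1). \]
Let $I$ be a rational arc. If $\kappa I\cap I=\emptyset$, then $\kappa_n$ moves the midpoint of $f^n_\omega I$ out of that arc. Writing $d_\infty$ for the uniform distance, we get
\[ |f^n_\omega I|\leq2d_\infty(\kappa_n,\mathrm{id})=2d_\infty(h_{\theta^n\omega'}^{-1},h_{\theta^n\omega}^{-1}). \]
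Let $\pi_I(\omega)=\PP^-\{u':\kappa I\cap I=\emptyset\}$. Integrating over $u'$ and applying Lemma~\ref{resample} to $Z(\omega)=h_\omega^{-1}$ shows that $I$ is contracted on $\{\pi_I>0\}$. So almost surely $\pi_I(\omega)=0$ for every rational arc $I$ meeting $R_\f(\omega)$.

Any point moved by $\kappa$ lies in a rational arc that is disjoint from its image. Hence $h_{(u,v)}=h_{(u',v)}$ on $R_\f(v)$ for almost all $(u,u',v)$. Fixing a typical $u'$ proves the first claim, and time reversal proves the second. For $x\in D_\f$, the point $h_\omega(x)$ is thus both $\F_-$- and $\F_+$-measurable, and so almost surely constant. Apply this to a countable dense subset of $D_\f$.
\end{proof}

\subsection{Extension of conjugacies}

For $\delta>0$ let $K_\delta(\omega)=\{x:d(x,N(\omega))\geq\delta\}$.

\begin{lemma}\label{proper}
For all $\delta,\eps>0$ there are $n_0$ and a set $E$ with $\PP(E)>1-\eps$ such that
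\[ f^n_\omega K_\delta(\omega)\cap K_\delta(\theta^n\omega)=\emptyset\qquad\text{whenever }|n|\geq n_0\text{ and }\omega,\theta^n\omega\in E. \]
\end{lemma}

\begin{proof}
By Lemmas~\ref{basic}(i) and \ref{ess}(i) and their time reversals, we can choose $E$ and $n_0$ so that $|f^n_\omega K_{\delta/2}(\omega)|<\delta/2$ for all such $n$ and $\omega$. Suppose that $x\in K_\delta(\omega)$ and $y=f^n_\omega x\in K_\delta(\theta^n\omega)$. Let $I_x$ and $I_y$ be the arcs of length $\delta$ centred at these points. Then $|f^n_\omega I_x|<\delta/2$, so $f^n_\omega I_x\subset I_y$. Thus $I_x\subset f^{-n}_{\theta^n\omega}I_y$. But the latter arc has length less than $\delta/2$.
\end{proof}

The next proposition builds conjugacies from fundamental domains, as in \cite[Section~4.1]{DLNR}. Here the motion between points of $N$ need not be monotone.

\begin{prop}\label{extend}
Let $(\chi_\omega)$ be a measurable family in $\Hp$ such that almost surely
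\[ \chi_\omega A_\f(\omega)=A_\g(\omega),\qquad\chi_\omega R_\f(\omega)=R_\g(\omega),\qquad\chi_{\theta\omega}\circ f_{\alpha_0}=g_{\alpha_0}\circ\chi_\omega\ \text{ on }N_\f(\omega). \]
If $D_\f\neq\emptyset$, suppose also that $\chi_\omega$ agrees on $D_\f$ with a fixed $H\in\Hp$ satisfying (d2). Then $\f$ and $\g$ have orientationally conjugate dynamics.
\end{prop}

\begin{proof}
A \emph{cell} is a pair $\xi=(\omega,C)$, where $C$ is a component of $\T\setminus N_\f(\omega)$. The space of cells carries the $\sigma$-finite measure given by $\PP$ and counting measure on the fibres. This measure is preserved by the invertible map $T(\omega,C)=(\theta\omega,f_{\alpha_0}C)$. Let $x(\xi)$ and $y(\xi)$ be the midpoints of $C$ and $\chi_\omega C$. For $n\in\Z$ put
\[ x_n(\xi)=(f^n_\omega)^{-1}x(T^n\xi)\in C,\qquad y_n(\xi)=(g^n_\omega)^{-1}y(T^n\xi)\in\chi_\omega C. \]
Given a set $Y$ of cells, let $Z(\xi)=\{n\in\Z:T^n\xi\in Y\}$. Call $Y$ \emph{good} if for almost every $\xi$:
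\begin{enumerate}[(1)]
\item the points $x_n(\xi)$, $n\in Z(\xi)$, are distinct, so are the points $y_n(\xi)$, and the two families are ordered in the same way;
\item these families have no accumulation point in $C$ and in $\chi_\omega C$, respectively.
\end{enumerate}

\emph{Step 1: every set of cells of positive measure contains a good set of positive measure.} Pass to a subset $Y=\{(\omega,C(\omega)):\omega\in E\}$, with $\PP(E)>0$, on which $|C|$ and $|\chi_\omega C|$ are at least $2\delta$ for some $\delta>0$. We shrink $E$ several times.

For each $j\geq1$, apply Lemma~\ref{proper} to both systems with $\delta/j$. This gives $n_j$ and $E_j$, where we may take $\PP(E_j)>1-2^{-j-1}\PP(E)$. Replace $E$ by $E\cap\bigcap_jE_j$. Almost every $\omega\in\Omega$ lies in $E_j$ for all large $j$. For such $j$ and any cell $\xi$ over $\omega$, the conditions $n\in Z(\xi)$ and $x_n(\xi)\in K_{\delta/j}(\omega)$ force $|n|<n_j$. The same holds for the $y_n$, which proves (2). Next make all return times of $E$ exceed $n_1$. Then the points in (1) are distinct.

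To compare the orders, it suffices to arrange the following: whenever $n\geq1$ and $\xi,T^n\xi\in Y$, the point $f^n_\omega x(\xi)$ lies on the same side of $x(T^n\xi)$ as $g^n_\omega y(\xi)$ does of $y(T^n\xi)$. Shrinking $E$ again, we may assume that one of the following cases, or its mirror image, holds throughout $Y$.
\begin{itemize}
\item \emph{The right endpoint of $C$ is in $A_\f\setminus R_\f$.} The closed right halves of $C$ and $\chi_\omega C$ are disjoint from $R_\f$ and $R_\g$, respectively. By Lemmas~\ref{basic}(i) and \ref{ess}(iii), we may assume that their images have length less than $\delta$ at every return of $E$. Both midpoints are then mapped to the right of the new midpoints.
\item \emph{The right endpoint of $C$ is in $R_\f\setminus A_\f$.} The same argument in backward time shows that we may assume both midpoints are mapped to the left of the new midpoints.
\item \emph{$C$ is a fixed gap $J$ with empty pattern.} Then $\chi_\omega C=HJ$. By (d2) and Lemma~\ref{ess}(iii), we may assume that the two sign sequences agree at every return of $E$.
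\end{itemize}
In each case the resulting set $Y$ is good.

\emph{Step 2: the conjugacy on the cells in $\bigcup_nT^nY$, for a good set $Y$.} For such a cell $\xi=(\omega,C)$ the set $Z(\xi)$ is non-empty. By (1) and (2), the points $x_n(\xi)$ and $y_n(\xi)$, $n\in Z(\xi)$, cut $C$ and $\chi_\omega C$ into intervals that correspond in an order-preserving way. Let $I$ and $I'$ be corresponding intervals. Let $n$ be the index of the left endpoint of $I$, or of its right endpoint if the left one is the endpoint of $C$. On $I$ define
\[ h_\omega=(g^n_\omega)^{-1}\circ L\circ f^n_\omega, \]
where $L\colon f^n_\omega I\to g^n_\omega I'$ is the increasing affine bijection. These maps fit together to give an increasing homeomorphism $C\to\chi_\omega C$. In the cell $T\xi$, the interval $f_{\alpha_0}I$ has index $n-1$ and the same map $L$. Hence $h_{\theta\omega}\circ f_{\alpha_0}=g_{\alpha_0}\circ h_\omega$ on $C$.

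\emph{Step 3: conclusion.} By Step 1 and exhaustion, almost all cells are covered by countably many disjoint sets $\bigcup_nT^nY$ with $Y$ good. Use Step 2 on each of them, and put $h_\omega=\chi_\omega$ on $N_\f(\omega)$. Almost surely $h_\omega$ is a bijection of $\T$ preserving the cyclic order, so it lies in $\Hp$. The construction is measurable, and $(h_\omega)$ is a conjugacy.
\end{proof}

\section{Proof of main results}

By ergodicity, a conjugacy either preserves orientation almost surely or reverses it almost surely. So the last assertion of Theorem~\ref{MAIN} follows from the first. By Lemma~\ref{basic}(iii), conjugate systems have cores that are both empty or both non-empty, and in the former case $k_\f=k_\g$.

\subsection{Empty core}

Assume that $D_\f=D_\g=\emptyset$ and $k_\f=k_\g=k$. We introduce notation for $\f$, and add a superscript when comparing the two systems.

Lift the $f_\alpha$ measurably to maps $\tilde f_\alpha$ of $\R$, with iterates $\tilde f^n_\omega$. Enumerate the lifts of $A$ and $R$ in increasing order as $(a_i(u))_{i\in\Z}$ and $(r_i(v))_{i\in\Z}$, with $a_0\leq0<a_1$ and $r_0\leq0<r_1$. Thus $a_{i+k}=a_i+1$ and $r_{i+k}=r_i+1$. Define integers $c(\omega)$ and $\hat c(\omega)$ by
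\[ \tilde f_{\alpha_0}a_i(\omega)=a_{i+c(\omega)}(\theta\omega),\qquad\tilde f_{\alpha_0}r_i(\omega)=r_{i+\hat c(\omega)}(\theta\omega). \]
Then $c$ depends only on $(\alpha_n)_{n\leq0}$, and $\hat c$ only on $(\alpha_n)_{n\geq0}$. Write $c_n=\sum_{j=0}^{n-1}c\circ\theta^j$. Since $|a_i-i/k|\leq1$, we have
\begin{equation}\label{displ}
|\tilde f^n_\omega(0)-c_n(\omega)/k|\leq2.
\end{equation}
Let $b(u,v)=1$ if $r_0(v)<a_0(u)$, and $b(u,v)=0$ otherwise. Whenever the two sequences alternate, the repelling point following $a_i$ is $r_{i+b}$. Applying $\tilde f_{\alpha_0}$ gives
\begin{equation}\label{cb}
\hat c=c+b\circ\theta-b.
\end{equation}

\subsubsection*{Necessity of (b) and (c)}

The idea of comparing orders modulo $k$, using functions of the past and of the future, comes from \cite[Sections~4.5--4.6]{DLNR}.

Let $k\geq2$ and let $(h_\omega)$ be an orientation-preserving conjugacy. On the circle, $h_\omega$ maps $a^\f_i$ to $a^\g_{i+p}$ and $r^\f_i$ to $r^\g_{i+q}$, for some random residues $p,q$ modulo $k$. By Lemma~\ref{hopf}, $p=p(u)$ and $q=q(v)$. The conjugacy equation and the preservation of order give
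\begin{equation}\label{modk}
c^\g-c^\f\equiv p\circ\theta-p,\qquad b^\g-b^\f\equiv q(v)-p(u)\pmod k.
\end{equation}

\begin{lemma}\label{split}
There are $\sigma\in\{1,-1\}$, with $\sigma=1$ if $k\geq3$, and bounded integer-valued measurable functions $U(u)$ and $V(v)$, such that $b^\g-\sigma b^\f=V-U$ almost surely.
\end{lemma}

\begin{proof}
For two pasts $u,u'$, put $\beta^\f(v)=b^\f(u,v)-b^\f(u',v)$. This function takes values in $\{0,1\}$ or in $\{-1,0\}$, according to the order of $a^\f_0(u)$ and $a^\f_0(u')$. Define $\beta^\g$ likewise. Write $u\sim_\sigma u'$ if $\beta^\g-\sigma\beta^\f$ is $\PP^+$-almost surely constant. For each $\sigma$ this is an equivalence relation.

By \eqref{modk}, for almost all $(u,u')$ the function $\beta^\g-\beta^\f$ is almost surely constant modulo $k$. Its values lie among three consecutive integers, so if $k\geq3$ then $u\sim_1u'$. In that case one class of $\sim_1$ has full measure.

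If $k=2$, then $\beta^\f$ and $\beta^\g$ have the same level sets, so $u\sim_1u'$ or $u\sim_{-1}u'$. The two classes $C_1$ and $C_{-1}$ of a typical past therefore cover almost all pasts. If neither had full measure, both $C_1\setminus C_{-1}$ and $C_{-1}\setminus C_1$ would have positive measure. But a point of the first set and a point of the second are in neither relation. So again some class of some $\sim_\sigma$ has full measure.

Take $u_0$ in this class, and let $V(v)=(b^\g-\sigma b^\f)(u_0,v)$. Then $U=V-(b^\g-\sigma b^\f)$ almost surely depends only on $u$.
\end{proof}

By Lemma~\ref{split} and \eqref{cb},
\[ \lambda:=c^\g-\sigma c^\f-(U\circ\theta-U)=\hat c^\g-\sigma\hat c^\f-(V\circ\theta-V). \]
The first expression depends only on $(\alpha_n)_{n\leq0}$ and the second only on $(\alpha_n)_{n\geq0}$. By Fubini's theorem, $\lambda$ is almost surely a function $\lambda(\alpha_0)$. Since $\sigma\equiv1$ modulo $k$, \eqref{modk} gives $U-p\equiv V-q$. By independence this residue is constant, and so $\lambda\equiv0$ modulo $k$, again by \eqref{modk}.

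We may therefore replace $\tilde g_\alpha$ by the lift $\tilde g_\alpha-\lambda(\alpha)/k$, which makes $\lambda=0$. Then $c^\g_n-\sigma c^\f_n=U\circ\theta^n-U$. By \eqref{displ} there is a constant $M$ such that almost surely
\[ |\tilde g^n_\omega(0)-\sigma\tilde f^n_\omega(0)|\leq M\qquad\text{for all }n\geq1. \]
By Lemma~\ref{powers}, applied to pairs of lifts, the same bound holds for all positive powers of $(\tilde f^n_\omega,\tilde g^n_\omega)$. Dividing by the exponent and passing to the limit gives \eqref{rot}.

\subsubsection*{Sufficiency of (a), (b) and (c)}

Put $e=c^\g-c^\f$. It is enough to find a measurable integer-valued $U$ with
\begin{equation}\label{cob}
e\equiv U\circ\theta-U\pmod k.
\end{equation}
Indeed, let $\chi_\omega$ send $a^\f_i$ to $a^\g_{i+U(\omega)}$, match up the repelling points in between, and be affine elsewhere. Then Proposition~\ref{extend} applies. For $k=1$, \eqref{cob} is trivial. For $k\geq2$ we use the following formula, in which $u_n$ denotes the past of $\theta^n\omega$.

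\begin{lemma}\label{rotformula}
With probability tending to $1$ as $n\to\infty$,
\[ \rot(f^n_\omega)=\tfrac1k\big(c_n(\omega)+b(u_n,v)-b(u,v)\big)\pmod 1. \]
\end{lemma}

\begin{proof}
Given $\eps>0$, choose $\delta>0$ such that, with probability more than $1-\eps$, the sequences $(a_i(u))$ and $(r_i(v))$ alternate and are at distance more than $2\delta$ from each other. This is an open condition on the vectors $(a_1,\dots,a_k)$ and $(r_1,\dots,r_k)$. Since $\theta$ is mixing, the joint law of these vectors at $(u_n,v)$ converges weakly to the product of their laws, which is their joint law at $(u,v)$. So for large $n$ the condition also holds at $(u_n,v)$ with probability more than $1-\eps$.

Suppose it holds at both, and let $I_i=[r_{i-1}(v)+\delta,r_i(v)-\delta]$. By Lemmas~\ref{basic}(i) and \ref{ess}(i), outside a set of probability tending to $0$, all the intervals $\tilde f^n_\omega I_i$ are shorter than $\delta$. The interval $I_{i+b(u,v)}$ contains $a_i(u)$. The image $a_{i+c_n}(u_n)$ of this point lies in $I_{i+c_n+b(u_n,v)}$, more than $\delta$ from its ends. Hence $\tilde f^n_\omega I_i\subset I_{i+j}$ for all $i$, where $j=c_n+b(u_n,v)-b(u,v)$. The rotation number is therefore $j/k$.
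\end{proof}

Assume \eqref{rot}, and recall that $\sigma\equiv1$ modulo $k$. Put $\gamma=b^\g-b^\f$. By Lemma~\ref{rotformula}, with probability tending to $1$,
\[ c^\g_n(\omega)-c^\f_n(\omega)+\gamma(u_n,v)-\gamma(u,v)\equiv0\pmod k. \]
Subtracting these congruences for $n+1$ and $n$, we find that $\Psi(\theta^n\omega,v)\equiv0$ with probability tending to $1$, where
\[ \Psi(\omega',v)=e(\omega')+\gamma(u'_1,v)-\gamma(u',v) \]
and $u',u'_1$ are the pasts of $\omega',\theta\omega'$.

Now $\Psi$ is a function of the two vectors
\[ (e,\,a^\f_0,\,a^\g_0,\,a^\f_0\circ\theta,\,a^\g_0\circ\theta)(\omega')\in\Z\times\R^4\qquad\text{and}\qquad(r^\f_0,r^\g_0)(v)\in\R^2. \]
It is locally constant except where an attracting coordinate equals the repelling coordinate of the same system. This exceptional set is null for the product of the two laws, because the cores are empty. By mixing and the portmanteau theorem, $\Psi\equiv0$ almost everywhere for $\PP\otimes\PP^+$. Fixing a typical $v$ gives \eqref{cob} with $U=-\gamma(\cdot,v)$. This proves Theorem~\ref{MAIN} for empty cores.

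\subsection{Non-empty core}

Let $J$ be a gap with bi-infinite pattern. By Section~\ref{structproof} it is recurrent, so $t_j$ and $\theta_J$ are defined. The return maps $F_j(\omega)=f^{t_j(\omega)}_\omega|_J$ are the successive products of an i.i.d.\ sequence in $\mathrm{Homeo}^+(J)$.

We reuse the notation of the previous subsection inside $J$. Enumerate $A\cap J$ and $R\cap J$ in increasing order as $(a_i(u))$ and $(r_i(v))$, with $a_0\leq x_J<a_1$ and $r_0\leq x_J<r_1$. Define integers $c_j(\omega)$ by
\[ F_j(\omega)a_i(\omega)=a_{i+c_j(\omega)}(\theta_J^j\omega). \]
They are the Birkhoff sums of $c_1$ under $\theta_J$.

\begin{lemma}\label{transl}
The function $\ell$ of Definition~\ref{gapinv} is finite and non-decreasing, with jumps of size at most $1$. Almost surely, for every $j\geq1$, the number $\tau_{\f,J}(F_j)$ exists and
\[ |\ell(F_jx_J)-c_j|\leq4,\qquad|\tau_{\f,J}(F_j)-c_j|\leq14. \]
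\end{lemma}

\begin{proof}
Let $\iota_\omega(x)$ be the index $i$ with $a_i\leq x<a_{i+1}$, so that $\ell(x)=\mathbb{E}\,\iota_\omega(x)$. By alternation, $\iota_\omega$ differs by at most $1$ from the analogous function for the $r_i$. The former depends only on $u$ and the latter only on $v$. Fixing a typical $v$, we see that $\ell$ is finite and that almost surely $|\iota_\omega-\ell|\leq2$ on all of $J$. The jump of $\ell$ at $x$ is $\PP(x\in A)\leq1$.

Since $\iota_{\theta_J^j\omega}(F_jx)=\iota_\omega(x)+c_j$, we get $|\ell(F_jx)-\ell(x)-c_j|\leq4$ for all $x\in J$. As $\ell(x_J)=0$, this gives the first bound. It also shows that each $F=F_j$ satisfies
\[ |\ell(Fx)-\ell(x)-\ell(Fx_J)|\leq8\qquad\text{for all }x\in J. \]
Limits of such maps satisfy the same inequality with $10$ in place of $8$. By Lemma~\ref{powers}, the sequence $d_i=\ell(F_j^{\,i}x_J)$ therefore satisfies $|d_{i+i'}-d_i-d_{i'}|\leq10$. So $d_i/i$ converges, to a limit within $10$ of $d_1$.
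\end{proof}

If $H$ intertwines $\f$ and $\g$ on the cores, then $J$ and $HJ$ have the same return times. In that situation we write $G_j$ for the return maps of $\g$ on $HJ$.

\subsubsection*{Necessity of (d)}

Let $(h_\omega)$ be an orientation-preserving conjugacy. By Lemma~\ref{hopf} there is $H\in\Hp$, namely a typical $h_\omega$, such that $h_\omega=H$ on $D_\f$ almost surely. Then $HD_\f=D_\g$, the map $H$ intertwines the two systems on the cores, and $h_\omega J=HJ$ for each gap $J$. Lemma~\ref{basic}(iii) gives (d1).

Let $J$ have empty pattern, and put $y(\omega)=h_\omega^{-1}(x_{HJ})\in J$. Given $\eps>0$, choose $\delta$ so that the compact arc $K=\{x\in J:d(x,\partial J)\geq\delta\}$ contains $x_J$, and contains $y(\omega)$ with probability more than $1-\eps$. By Lemma~\ref{proper} there is a set $E$, with $\PP(E)>1-2\eps$ and $y\in K$ on $E$, such that $f^n_\omega K\cap K=\emptyset$ for all returns $(\omega,n)$ of $E$ with $n$ large. Consider such a return. If $f^n_\omega J\neq J$, both signs vanish. Otherwise $s^{\g,HJ}_n(\omega)$ records the position of $f^n_\omega y(\omega)$ relative to $y(\theta^n\omega)$. So both signs record the side of $K$ on which $f^n_\omega K$ lies. Lemma~\ref{ess}(i) now gives (d2).

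Let $J$ have bi-infinite pattern. There are random integers $U,V$ with $h_\omega a^\f_i=a^\g_{i+U}$ and $h_\omega r^\f_i=r^\g_{i+V}$ for all $i$. By Lemma~\ref{hopf}, $U=U(u)$ and $V=V(v)$. The points $a^\f_0$ and $r^\f_0$ are adjacent in $N_\f$, so $a^\g_U$ and $r^\g_V$ are adjacent in $N_\g$, and hence $|U-V|\leq1$. Fixing a typical $v$ shows that $U$ is essentially bounded. The conjugacy equation gives
\[ c^\g_j-c^\f_j=U\circ\theta_J^j-U. \]
By Lemma~\ref{transl}, $|\ell^\f(F_jx_J)-\ell^\g(G_jx_{HJ})|$ is almost surely bounded by a constant independent of $j$. By Lemma~\ref{powers} and the bound on the jumps, the same is true for all positive powers of $(F_j,G_j)$, with the constant increased by $2$. This gives (d3).

\subsubsection*{Sufficiency of (d)}

We construct a family $(\chi_\omega)$ as in Proposition~\ref{extend}. Put $\chi_\omega=H$ on $D_\f$. For each gap $J$ we need an increasing bijection $N_\f(\omega)\cap J\to N_\g(\omega)\cap HJ$ that preserves the letters $A,R$, and these bijections must intertwine the dynamics. Affine interpolation then gives $\chi_\omega\in\Hp$.

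If the pattern of $J$ is not bi-infinite, then by (d1) there is exactly one such bijection. Uniqueness makes these bijections intertwine the dynamics.

Let $J$ have bi-infinite pattern. By (d3) and Lemma~\ref{transl}, $|c^\g_j-c^\f_j|\leq28$ almost surely for all $j$. So
\[ U=-\limsup_{j\to\infty}\,(c^\g_j-c^\f_j) \]
is a finite integer, and it satisfies $c^\g_1-c^\f_1=U\circ\theta_J-U$. Let $\chi^J_\omega$ send $a^\f_i$ to $a^\g_{i+U(\omega)}$ and match up the repelling points in between. Then
\begin{equation}\label{ret}
\chi^J_{\theta_J\omega}\circ F_1(\omega)=G_1(\omega)\circ\chi^J_\omega\qquad\text{on }N_\f(\omega)\cap J.
\end{equation}
To make the choices for different gaps compatible, fix an enumeration of the gaps with bi-infinite pattern. Given $\omega$ and such a gap $J'$, let $J$ be the first gap in the enumeration that equals $f^n_\omega J'$ for some $n\in\Z$. On $N_\f(\omega)\cap J'$ put
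\[ \chi_\omega=(g^n_\omega)^{-1}\circ\chi^J_{\theta^n\omega}\circ f^n_\omega. \]
By \eqref{ret} this does not depend on the choice of $n$. The pair $(\theta\omega,f_{\alpha_0}J')$ leads to the same $J$, so these maps intertwine the dynamics. Proposition~\ref{extend} completes the proof of Theorem~\ref{MAIN}. \qed

\subsection{Proofs of Corollary~\ref{nomeasure} and Example~\ref{summable}}\label{last}

\begin{proof}[Proof of Corollary~\ref{nomeasure}]
Malicet \cite[Theorem~A]{Mal} proves the following: if there is no common invariant probability measure, then for each $x$, almost surely some neighbourhood $I$ of $x$ has $\operatorname{diam}f^n_\omega I\to0$. So $\PP(x\in R)=0$ for every $x$, and $D=\emptyset$.

Given $k_\f+1$ points, almost surely two of them lie in a compact arc disjoint from $R$. By Lemmas~\ref{basic}(i) and \ref{ess}(i), some two of the points are proximal.

Conversely, cover $\T$ by finitely many open arcs, each disjoint from $R$ with positive probability. By Lemma~\ref{interlace} and the independence of $A$ and $R$, each of these arcs almost surely contains at most one point of $A$. So there is a constant $\delta>0$ such that the points of $A$ are almost surely at least $\delta$ apart. Fix a typical past $u$. For almost every $v$ and all $n\geq1$, the points of $f^n_{(u,v)}A(u)$ are at least $\delta$ apart. By Lemma~\ref{powers} the same holds for $FA(u)$, for every $F\in S_\f$. So the $k_\f$ points of $A(u)$ are pairwise non-proximal.

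The final assertion follows from Theorem~\ref{MAIN}, Lemma~\ref{powers} and the continuity of $\rot$.
\end{proof}

\begin{proof}[Proof of the claim in Example~\ref{summable}]
Note that $\nu(\{j,j+1,\dots\})=1/j$. Let $m_n=\max(\alpha_0,\dots,\alpha_{n-1})$. The probabilities $\PP(m_n<\sqrt n)=(1-1/\lceil\sqrt n\rceil)^n$ are summable. The probability that the first two terms of $(\alpha_i)_{i\geq0}$ which are at least $j$ both equal $j$ is $(j+1)^{-2}$, which is also summable. So almost surely, for large $n$, we have $n\leq m_n^2$ and the maximum $m_n$ is attained only once. The other steps then contribute at most $(m_n!)^3/m_n$ in absolute value.

Hence the displacement after $n$ steps tends to infinity in absolute value, and eventually has sign $z_{m_n}$. The displacement also tends to infinity in backward time. Thus $N=D=\{\infty\}$, and the only gap has empty pattern. Let $Q=\{j:z_j\neq z'_j\}$. By Theorem~\ref{MAIN}, the dynamics are orientationally conjugate if and only if $\mathbf{1}_Q(m_n)\to0$ essentially.

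The sequence $(m_n)$ takes the value $j$ with probability $1/(j+1)$. So if $\sum_{j\in Q}1/j<\infty$, then $\mathbf{1}_Q(m_n)\to0$ almost surely.

Suppose instead that the sum diverges. For $j\geq2$, let $\Lambda_j$ be the event that exactly one of $\alpha_0,\dots,\alpha_{2j-1}$ is at least $j$, and that this term equals $j$ and has index less than $j$. For $i\neq j$,
\[ \PP(\Lambda_j)=\frac{(1-1/j)^{2j-1}}{j+1}\geq\frac{1}{16(j+1)},\qquad\PP(\Lambda_i\cap\Lambda_j)\leq\frac{1}{(i+1)(j+1)}. \]
The Kochen--Stone lemma \cite{KS} states that if the probabilities of a sequence of events have divergent sum, and each pairwise intersection has probability at most a constant times the product, then infinitely many of the events occur with positive probability. So with positive probability there are infinitely many $j\in Q$ such that $m_n=j$ for all $j\leq n\leq2j$. On the other hand, let $\PP(E)>0$. By Birkhoff's theorem, almost surely for all large $j$ there is $n\in[j,2j]$ with $\theta^n\omega\in E$. Hence $\mathbf{1}_Q(m_n)$ does not tend to $0$ essentially.
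\end{proof}

\end{document}
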